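\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\sm}{\mathrm{sm}}
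\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Ax-Schanuel for enlarged mixed Shimura varieties]{Ax-Schanuel, bi-algebraic subvarieties and finiteness for enlarged mixed Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove both parts of Gao's Ax-Schanuel conjecture for all enlarged mixed Shimura varieties. They follow from one optimal estimate, in which the non-linear part of a bi-algebraic subvariety is measured by a field of invariants. We classify the bi-algebraic subvarieties. They are more numerous than the quasi-linear ones, and the conjecture has to be read with the former. We then make the theorem uniform, and show that the maximal bi-algebraic subvarieties of a given subvariety have bounded degree. These results hold for every automorphic fiber bundle over a mixed Shimura variety, jet spaces included. Finally we disprove the Zilber-Pink conjecture proposed for enlarged mixed Shimura varieties.
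\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: From Ax's theorem to vector extensions}
Ax \cite{Ax71,Ax72} showed that an algebraic variety can meet the graph of an exponential map in excessive dimension only because of an algebraic subgroup. Gao \cite{Gao19} asked for such a statement for \emph{enlarged mixed Shimura varieties}. He introduced this class so that vector extensions could be treated in the language of Deligne and Pink. It contains the universal vector extension of the universal abelian variety, and Coleman's universal vectorial bi-extension.

Let $S^\natural$ be a connected enlarged mixed Shimura variety. It is a bundle of affine spaces over a connected mixed Shimura variety $S$. It has a uniformization
\[
u\colon\cX^{\natural+}\to S^\natural,
\]
where $\cX^{\natural+}$ is open, in the usual topology, in an algebraic variety $\cX^{\natural,\vee}$. An irreducible subvariety $F$ of $S^\natural$ is \textbf{bi-algebraic} if the irreducible components $\tilde F$ of $u^{-1}(F)$ satisfy $\dim\tilde F^{\Zar}=\dim F$. Such an $\tilde F$ is called a \textbf{bi-algebraic subset}.

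The map $u$ is algebraic along the fibers of $S^\natural\to S$. So a bi-algebraic subvariety need not be homogeneous, and the graph of $u$ need not be Zariski dense in $\tilde F\times F$. For this reason Gao's Ax-Schanuel conjecture \cite[Conjectures~1.4 and~8.2]{Gao19} consists of two inequalities. He treated the two extreme cases, logarithmic Ax and Ax-Lindemann, in which the analytic set under study is algebraic on one of the two sides \cite[Theorem~1.5]{Gao19}.

\subsection{Goals of this paper}
We have three goals: to prove the conjecture in an optimal form, to determine the bi-algebraic subvarieties, and to obtain uniform statements. They are described in \S\ref{SubAS}, \S\ref{SubBi} and \S\ref{SubUnif}.

\subsection{Functional transcendence: Ax-Schanuel}\label{SubAS}
Let $F$ be bi-algebraic. The functions $f\in\C(F)$ such that $f\circ u|_{\tilde F}$ is algebraic over $\C(\tilde F^{\Zar})$ form a field. We write $t(F)$ for its transcendence degree over $\C$. Let $\Delta\subset\cX^{\natural+}\times S^\natural$ be the graph of $u$.

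\begin{thm}[Ax-Schanuel]\label{ThmAS}
Let $\tilde Z$ be an irreducible analytic subset of $\cX^{\natural+}$. Let $Z=u(\tilde Z)$, let $\sZ\subset\Delta$ be the graph of $u|_{\tilde Z}$, and let $\sB=\sZ^{\Zar}$. Then there is a smallest bi-algebraic subvariety $F$ containing $Z$, and
\begin{equation}\label{EqMain}
\dim\tilde Z^{\Zar}+\dim Z^{\Zar}-t(F)\ \ge\ \dim\sB\ \ge\ \dim\tilde Z+\dim F-t(F).
\end{equation}
The second inequality is an equality if $\sZ$ is an irreducible component of $\sB\cap\Delta$. Both are equalities if $\tilde Z$ is an irreducible component of $\tilde Z^{\Zar}\cap u^{-1}(Z^{\Zar})$.
\end{thm}

Any $\tilde Z$ lies in a component of either kind with the same $F$. So the terms depending on $F$ in \eqref{EqMain} cannot be improved, for any $F$.

To state the conjecture, let $F^{\ws}$ be the weakly special part of $F$, and let $\mathbf{pr}^{\ws}\colon\tilde F\times F\to\tilde F^{\ws}\times F^{\ws}$ be the projection. Both are recalled in \S\ref{SubWs}.

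\begin{cor}[{\cite[Conjecture~8.2]{Gao19}}]\label{CorConj}
In the notation of Theorem~\ref{ThmAS}:
\begin{enumerate}
\item $\dim\tilde Z^{\Zar}+\dim Z^{\Zar}-\dim\tilde Z\ge\dim F$;
\item $\dim\mathbf{pr}^{\ws}(\sB)-\dim\mathbf{pr}^{\ws}(\sZ)\ge\dim F^{\ws}$.
\end{enumerate}
\end{cor}

Let us compare this with earlier work. Ax-Schanuel is due to Mok-Pila-Tsimerman \cite{MPT} for pure Shimura varieties, to Gao \cite{Gao20} for mixed Shimura varieties of Kuga type, to Bakker-Tsimerman \cite{BT19} for variations of Hodge structures, and to Gao-Klingler \cite{GK} and Chiu \cite{Chiu1} for variations of mixed Hodge structures. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} proved a version for flat principal bundles. From it Chiu \cite{Chiu2} obtained a version with derivatives, and Bakker-Tsimerman \cite{BT} one for the period torsor. The statement for homogeneous structures \cite[Corollary~B]{BCFN} gives the conjecture when $F$ is weakly special. For any other $F$ the monodromy group is not transitive, and it need not even have a dense orbit.

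Our transcendence input is the theorem on the period torsor, which we quote as Theorem~\ref{ThmBT}. We pass from the torsor to the uniformizing space by the evaluation map, as in \cite[\S5]{BT}. This bounds $\dim\sB-\dim\sZ$ from below by the dimension of a general monodromy orbit. Bounds of that shape occur in \cite[Theorem~1.2]{Chiu2} for jets of period maps, in Benirschke's work \cite{Ben} on strata in genus zero, and in \cite{PT22}, \cite[\S2]{PT26} for commutative algebraic groups. Two more steps lead to the conjecture. We show that the monodromy orbits through the lift of $Z^{\Zar}$ sweep out a bi-algebraic set. We also show that the space of these orbits is a common algebraic quotient of $\tilde Z^{\Zar}$ and $Z^{\Zar}$, of dimension $t(F)$. This gives the first inequality in \eqref{EqMain}, so that $t(F)$ cancels.

\subsection{Bi-algebraic and quasi-linear subvarieties}\label{SubBi}
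Let $(P,\cX^+)$ be the datum of $S$, and let $p\colon\cX^{\natural+}\to\cX^+$ be the projection. Take a weakly special subset $\tilde F_S$ of $\cX^+$, with algebraic monodromy group $N$, and a point $y\in\tilde F_S$. Let $V$ and $V_N$ be the graded pieces of weight $-1$ of $\lie P$ and $\lie N$. Let $G_N$ be the reductive quotient of $N$, and let $K\subset G_N(\R)^+$ be the stabilizer of the pure part of $y$.

\begin{thm}[Classification]\label{ThmClass}
Every bi-algebraic subset of $\cX^{\natural+}$ projects onto a weakly special subset of $\cX^+$. Those which project onto $\tilde F_S$ are in bijection with the irreducible $K$-stable subvarieties $\Lambda$ of $\Fil^0_y(V/V_N)_\C$. If $\tilde F$ corresponds to $\Lambda$, then
\[
\dim F=\dim F^{\ws}+\dim\Lambda,\qquad t(F)=\trdeg_\C\C(\Lambda)^K .
\]
\end{thm}

This description is essentially that of \cite[Theorem~1.6]{Gao19}, but it corrects it in one respect. A \emph{quasi-linear} subvariety \cite[Definition~1.7]{Gao19} is one for which $\Lambda$ is the product of a constant factor and an automorphic factor. Example~\ref{EgNotQL} is a bi-algebraic threefold with no such decomposition. Hence ``quasi-linear'' must be replaced by ``bi-algebraic'' in the conclusions of \cite[Theorems~1.2 and~1.3]{Gao19}.

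The two words are treated as synonyms in \cite[Conjecture~8.2]{Gao19}, and only the first appears in \cite[Conjecture~1.4]{Gao19}. So the conjecture has two readings, and we decide both. It is true for the smallest bi-algebraic subvariety. Its part~(1) is false if $F$ is required to be quasi-linear.

\subsection{Uniformity and finiteness}\label{SubUnif}
Fix locally closed embeddings of $\cX^{\natural,\vee}$ and $S^\natural$ into projective spaces, and use them to measure degrees. The degree of the $F$ in Theorem~\ref{ThmAS} is not bounded in terms of that of $\sB$, as one sees from the subtori of $\G_m^2$. One can nevertheless keep the inequalities and bound the degree, by allowing a larger $F$. Write $pr_1$ and $pr_2$ for the projections of $\cX^{\natural,\vee}\times S^\natural$.

\begin{thm}\label{ThmUnif}
For every $D$ there is a $D'$ with the following properties.
\begin{enumerate}
\item Let $\sB\subset\cX^{\natural,\vee}\times S^\natural$ be an irreducible subvariety of degree at most $D$, and let $\sZ$ be an irreducible analytic subset of $\sB\cap\Delta$. Then $pr_2(\sZ)$ lies in a bi-algebraic subvariety $F$ of degree at most $D'$ such that
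\begin{gather*}
\dim\sB-\dim\sZ\ge\dim F-t(F),\\
\dim pr_1(\sB)+\dim pr_2(\sB)-\dim\sZ\ge\dim F.
\end{gather*}
\item Let $Y\subset S^\natural$ be an irreducible subvariety of degree at most $D$. Then every maximal bi-algebraic subvariety of $Y$ has degree at most $D'$.
\end{enumerate}
\end{thm}

The proof of (1) follows the constructibility method of Baldi-Urbanik \cite{BU}; compare Kirby's use of compactness in \cite{Kirby}. Part (2) is the counterpart of the finiteness theorems of Ullmo \cite{Ullmo} and Gao \cite{Gao17} for pure and mixed Shimura varieties. In those cases bi-algebraic subsets have bounded degree in the uniformizing space. Here they do not, since $\Lambda$ can have any degree.

Theorems~\ref{ThmAS} and~\ref{ThmUnif} will be proved for all \emph{automorphic bundles} over mixed Shimura varieties (Definition~\ref{DefAut}). Besides $S^\natural$, these include the total spaces of automorphic vector bundles and all jet spaces of $S^\natural$. So both theorems also hold with derivatives.

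\subsection{Zilber-Pink type problems}
In \S\ref{SecZP} we show by two short examples that the usual finiteness statements for unlikely intersections do not carry over to $S^\natural$. In particular \cite[Conjecture~9.8]{Gao19} is false.

\subsection*{Structure of the paper}
The results that we quote are gathered in \S\ref{SecReview}. In \S\ref{SecAut} we identify $S^\natural$, as an algebraic variety, with an automorphic bundle. Theorem~\ref{ThmClass} is proved in \S\ref{SecBi}, Theorem~\ref{ThmAS} and Corollary~\ref{CorConj} in \S\ref{SecAS}, and Theorem~\ref{ThmUnif} in \S\ref{SecUnif}. From \cite{Gao19} we use the construction of $S^\natural$, but none of the transcendence results.

\subsection*{Convention}
Varieties are complex and subvarieties are closed. An \emph{analytic subset} is a closed complex analytic subset of some open set. The dimension of the image of an irreducible analytic set under a holomorphic map is the generic rank of that map. Zariski closures of subsets of $\cX^{\natural+}$ are taken in $\cX^{\natural,\vee}$; this gives the same dimensions as the convention of \cite{Gao19}. For an algebraic group $N$ we write $Nx$ for $N(\C)x$.

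\section{Review of period torsors and weakly special subvarieties}\label{SecReview}

\subsection{The period torsor}\label{SubTorsor}
Let $M$ be a smooth irreducible quasi-projective variety and let $P\subset\GL_n$ be a connected $\Q$-group. Let $u\colon\tilde M\to M$ be a connected Galois covering whose group $\Gamma$ is a neat subgroup of $P(\Q)\cap\GL_n(\Z)$. Assume that the resulting local system underlies an admissible graded-polarizable variation of mixed Hodge structures. The \textbf{period torsor} is
\[
\pi\colon\Omega=(\tilde M\times P(\C))/\!\sim\ \longrightarrow M,\qquad(x,g)\sim(\gamma x,g\gamma^{-1})\quad(\gamma\in\Gamma),
\]
with the action $h[x,g]=[x,hg]$ of $P$. It carries a flat connection, whose leaves are the images of the sets $\tilde M\times\{g\}$. By Deligne \cite{Del} it has a unique algebraic structure for which the connection is algebraic with regular singularities. This structure is compatible with pullback and with change of group. Put $\sigma(x)=[x,1]$, so that $\sigma(\gamma x)=\gamma\sigma(x)$.

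Let $Y\subset M$ be an irreducible subvariety and let $\tilde Y$ be an irreducible component of $u^{-1}(Y)$. The stabilizer of $\tilde Y$ in $\Gamma$ is the image of $\pi_1(Y^{\sm})$. Its Zariski closure $N$ is the \textbf{monodromy group} of $\tilde Y$. It is connected because $\Gamma$ is neat, and its radical is unipotent by Andr\'e \cite{Andre}. Put $\tilde Y^\circ=\tilde Y\cap u^{-1}(Y^{\sm})$.

\begin{thm}[Bakker-Tsimerman {\cite[Lemma~2.7, Theorem~1.3]{BT}}; see also {\cite[Theorem~A]{BCFN}}]\label{ThmBT}
\leavevmode
\begin{enumerate}
\item The Zariski closure of $\sigma(\tilde Y^\circ)$ in $\Omega|_{Y^{\sm}}$ is $\Omega_Y:=N\sigma(\tilde Y^\circ)$. It is an algebraic $N$-torsor over $Y^{\sm}$.
\item Let $\tilde Z\subset\tilde Y^\circ$ be an irreducible analytic subset with $u(\tilde Z)$ Zariski dense in $Y$. Then
\[
\dim\sigma(\tilde Z)^{\Zar}\ge\dim\tilde Z+\dim N .
\]
\end{enumerate}
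\end{thm}

Part (2) is stated in \cite{BT} in contrapositive form: when the inequality fails, $u(\tilde Z)$ lies in a proper weak Mumford-Tate subvariety of $Y^{\sm}$.

\subsection{Mixed Shimura varieties}\label{SubMSV}
Our reference is \cite{Pink}. Let $(P,\cX^+)$ be a connected mixed Shimura datum and let $S=\Gamma\backslash\cX^+$. Denote by $W$ the unipotent radical of $P$ and by $U$ its part of weight $-2$. Put $V=W/U$ and $G=P/W$. A point $y\in\cX^+$ gives a bigrading
\begin{equation}\label{EqBigr}
\lie P_\C=(\fp^{-1,1}\oplus\fp^{0,0}\oplus\fp^{1,-1})\oplus(\fp^{-1,0}\oplus\fp^{0,-1})\oplus\fp^{-1,-1}.
\end{equation}
The space $\cX^+$ is open in $\cX^\vee=P(\C)/P_y$, where $P_y$ is the connected group with Lie algebra $\fp^{0,0}\oplus\fp^{1,-1}\oplus\fp^{0,-1}$.

Our statements are not affected by dividing $P$ by its center, or by passing to a normal subgroup of finite index in $\Gamma$. Indeed the uniformizing spaces stay the same and the varieties change by finite morphisms. So, as in \cite[Remark~5.2]{Gao19}, we may assume that the weight is defined over $\Q$ and that $\Gamma=\Gamma_W\rtimes\Gamma_G$ is a neat subgroup of $P^{\mathrm{der}}(\Q)$.

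A faithful representation of $P$ then defines an admissible graded-polarizable variation on $S$ \cite[Theorem~II.2.2]{Wil}. Let $\Omega^S$ be its period torsor. The Hodge filtration is algebraic, hence so is the $P$-equivariant map
\begin{equation}\label{EqHodge}
\Omega^S\to\cX^\vee,\qquad[y,g]\mapsto gy .
\end{equation}

\begin{thm}[Gao {\cite[Theorem~8.1]{Gao17}}]\label{ThmLogAx}
Let $Y_S\subset S$ be an irreducible subvariety. Let $\tilde Y_S$ be an irreducible component of its preimage, with monodromy group $N$. Let $(Q,\cY^+)$ be the smallest connected mixed Shimura subdatum with $\tilde Y_S\subset\cY^+$. Then $N$ is normal in $Q$. For $y\in\tilde Y_S$ the set
\[
\tilde F_S=N(\R)^+(U\cap N)(\C)\,y
\]
contains $\tilde Y_S$, and its image $F_S$ is the smallest weakly special subvariety of $S$ containing $Y_S$.
\end{thm}

The sets $\tilde F_S$ obtained in this way are the weakly special subsets of $\cX^+$. We need three standard properties of them.
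\begin{enumerate}
\item[(W1)] $\tilde F_S$ is a closed connected complex submanifold of $\cX^+$, and it is open in the orbit $Ny$.
\item[(W2)] The stabilizer $\Gamma_0$ of $\tilde F_S$ in $\Gamma$ has Zariski closure $N$. The quotient $S_0=\Gamma_0\backslash\tilde F_S$ is a smooth variety, finite over $S$.
\item[(W3)] For $y\in\tilde F_S$, the stabilizer $N_y=N_\C\cap P_y$ is connected.
\end{enumerate}
The first two hold because $\tilde F_S$ is a component of a fiber of $(Q,\cY^+)\to(Q,\cY^+)/N$. Its quotient by a subgroup of finite index in $\Gamma\cap N$ is therefore a component of a fiber of a Shimura morphism, and is finite over $S$. For the third, $P_y$ is the set of $g$ such that $\lim_{z\to0}\lambda(z)g\lambda(z)^{-1}$ exists, where $\lambda$ is the cocharacter splitting the Hodge filtration at $y$. This cocharacter normalizes $N$, so $N_y$ is connected by \cite[Proposition~2.1.8]{CGP}.

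\section{Enlarged mixed Shimura varieties as automorphic bundles}\label{SecAut}

\subsection{Automorphic bundles}
\begin{defn}\label{DefAut}
Let $X$ be a smooth irreducible quasi-projective variety with an action of $P_\C$ and an equivariant morphism $p\colon X\to\cX^\vee$. Put $X^+=p^{-1}(\cX^+)$. The \textbf{automorphic bundle} attached to $X$ is $M=\Gamma\backslash X^+$. We write $u\colon X^+\to M$ and $[p]\colon M\to S$ for the natural maps.
\end{defn}

Let $X_y=p^{-1}(y)$. Then $X=P\times^{P_y}X_y$. As $P_y$ is connected, $X_y$ is irreducible and $X^+$ is connected.

Form the fiber product $X\times_{\cX^\vee}\Omega^S$ by means of \eqref{EqHodge}. Its quotient by $P$ is $M$. There is a $P$-linearized ample line bundle on $X$ \cite{Sum}, so descent along $\Omega^S\to S$ makes $M$ a smooth quasi-projective variety \cite[Proposition~7.1]{GIT}. By construction, $u$ maps each $X_y$ isomorphically, as a variety, onto a fiber of $[p]$.

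Pull the variation back from $S$ to $M$. We are then in the setting of \S\ref{SubTorsor}, with $\tilde M=X^+$ and $\Omega=M\times_S\Omega^S=X\times_{\cX^\vee}\Omega^S$. The first projection is the \textbf{evaluation map}
\begin{equation}\label{EqEval}
r\colon\Omega\to X,\qquad[x,g]\mapsto gx .
\end{equation}
In particular it is algebraic.

\begin{eg}
Homogeneous vector bundles on $\cX^\vee$ give the automorphic vector bundles.

Jet spaces are another example. Let $JM$ be the variety of $k$-jets of germs $(\C^m,0)\to M$. Then $JM=\Gamma\backslash JX^+$ analytically. Lifting jets horizontally to $\Omega$ and applying $r$ gives an equivariant morphism $JM\times_M\Omega\to JX$. This descends to a bijective morphism from $JM$ to the automorphic bundle attached to $JX$, which is an isomorphism since both are smooth.
\end{eg}

\subsection{Comparison of the algebraic structures}
We recall the construction of $S^\natural$ from \cite[\S\S3.2, 4.2, 5.1]{Gao19}. One has $\cX^{\natural,\vee}=W(\C)\times\cX_G^\vee$, where $\cX_G^\vee$ is the compact dual of the pure part. This variety is homogeneous under $P$. It has an equivariant map $p$ to $\cX^\vee$, and $\cX^{\natural+}=p^{-1}(\cX^+)$.

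Each $y\in\cX^+$ has a canonical lift $y^\natural\in\cX^{\natural+}$, given by the same homomorphism from the Deligne torus. The stabilizer of $y^\natural$ is the connected group with Lie algebra $\fp^{0,0}\oplus\fp^{1,-1}$. Hence $v\mapsto\exp(v)y^\natural$ is an isomorphism
\begin{equation}\label{EqFiber}
\Fil^0_yV_\C=\fp^{0,-1}\xrightarrow{\ \sim\ }p^{-1}(y).
\end{equation}

The algebraic structure on $S^\natural=\Gamma\backslash\cX^{\natural+}$ is defined by
\begin{equation}\label{EqCart}
S^\natural=S\times_{S_{P/U}}S^\natural_{P/U},
\end{equation}
where $S^\natural_{P/U}$ is the universal vector extension of the abelian scheme $S_{P/U}\to S_G$. The analytic space underlying a vector extension can carry several algebraic structures, so the next statement needs a proof.

\begin{prop}\label{PropCompare}
As an algebraic variety, $S^\natural$ is the automorphic bundle $M$ attached to $\cX^{\natural,\vee}$.
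\end{prop}

\begin{proof}
By \eqref{EqFiber}, $\cX^{\natural,\vee}\to\cX^\vee$ is the pullback of the corresponding map for $P/U$. Moreover $U\backslash\Omega^S$ is the pullback of the period torsor of $S_{P/U}$. So $M$ satisfies the analogue of \eqref{EqCart}, and we may assume $U=1$.

Let $a\colon S\to S_G$ be the abelian scheme, with zero section $\epsilon$. Let $\omega$ be the automorphic vector bundle on $S_G$ with fibers $\Fil^0V_\C$. The Gauss-Manin connection is regular, so $\omega$ is algebraically the Hodge subbundle of the relative de Rham homology of $a$. This is the vector part of the universal extension.

Thus $M$ and $S^\natural$ are both algebraic torsors over $S$ under $a^*\omega$. Each has an algebraic trivialization along $\epsilon$. For $M$ it comes from the $G$-stable subvariety $\{0\}\times\cX_G^\vee$, and for $S^\natural$ it is the zero section. The identity of $\Gamma\backslash\cX^{\natural+}$ is an analytic isomorphism of torsors respecting these trivializations. In other words the difference $\mathcal D$ of the two torsors is algebraically trivialized along $\epsilon$, and this trivialization extends to a holomorphic section $s$ of $\mathcal D$. We must show that $s$ is algebraic.

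The class of $\mathcal D$ gives a section of the vector bundle $R^1a_*\cO_S\otimes\omega$. By GAGA on the fibers of $a$, this section vanishes at every point. By the Leray spectral sequence $\mathcal D$ is then a pullback from $S_G$. So the trivialization along $\epsilon$ extends to an algebraic section $s'$. Now $s-s'$ is a holomorphic section of $a^*\omega$ vanishing along $\epsilon$. It is zero because the fibers of $a$ are compact and connected.
\end{proof}

\section{Bi-algebraic subvarieties}\label{SecBi}

Let $u\colon X^+\to M$ be an automorphic bundle. Bi-algebraic subvarieties, bi-algebraic subsets and the number $t(F)$ are defined as in the Introduction, with $X$ in place of $\cX^{\natural,\vee}$.

\subsection{Classification and logarithmic Ax for automorphic bundles}\label{SubClassGen}
Let $\tilde F_S\subset\cX^+$ be weakly special, with monodromy group $N$, and fix $y\in\tilde F_S$. In the notation of (W2), put
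\[
M_0=M\times_SS_0=\Gamma_0\backslash p^{-1}(\tilde F_S).
\]
This is a smooth irreducible variety, finite over $M$. For an irreducible $N_y$-stable subvariety $C$ of $X_y$, put
\[
\tilde F(C)=NC\cap p^{-1}(\tilde F_S).
\]
This set projects onto $\tilde F_S$, and its fiber over $y$ is $C$.

\begin{prop}\label{PropClass}
\leavevmode
\begin{enumerate}
\item The set $\tilde F(C)$ is bi-algebraic. It is open, in the usual topology, in its Zariski closure $(NC)^{\Zar}$. Its monodromy group is $N$.
\item Let $Y\subset M$ be an irreducible subvariety, and let $\tilde Y$ be an irreducible component of $u^{-1}(Y)$. Then there are $\tilde F_S$ and $C$ such that $\tilde F(C)$ contains $\tilde Y$, and has the same Zariski closure and the same monodromy group as $\tilde Y$. The variety $F=u(\tilde F(C))$ is the smallest bi-algebraic subvariety containing $Y$, and $[p](F)$ is the smallest weakly special subvariety containing $[p](Y)$.
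\end{enumerate}
In particular the sets $\tilde F(C)$ are exactly the bi-algebraic subsets of $X^+$.
\end{prop}

\begin{proof}
We begin with a remark. Let $Y$ and $\tilde Y$ be as in (2), put $Y_S=[p](Y)^{\Zar}$, and let $\tilde Y_S$ be the component over $Y_S$ containing $p(\tilde Y)$. For a dominant morphism of smooth irreducible varieties, the image of the fundamental group has finite index. Since monodromy groups are connected, $\tilde Y$ and $\tilde Y_S$ have the same monodromy group.

(1) We have $p^{-1}(Ny)=N\times^{N_y}X_y$, and $NC=N\times^{N_y}C$ is closed in it. Thus $NC\to Ny$ is a holomorphic fiber bundle with irreducible fiber. By (W1), its restriction $\tilde F(C)$ is an irreducible closed analytic subset of $X^+$, and it is open in the irreducible variety $(NC)^{\Zar}$.

By (W2) and Theorem~\ref{ThmBT}(1), the points $[x,n]$ with $x\in p^{-1}(\tilde F_S)$ and $n\in N(\C)$ form an algebraic $N$-torsor $\Omega_0$ over $M_0$. The preimage of $(NC)^{\Zar}$ under $r\colon\Omega_0\to X$ is Zariski closed and $N$-stable. So it descends to a subvariety of $M_0$, and this subvariety is $\Gamma_0\backslash\tilde F(C)$. Its image $F$ under the finite map $M_0\to M$ is a subvariety of dimension $\dim\tilde F(C)$. Hence $\tilde F(C)$ is a component of $u^{-1}(F)$, and it is bi-algebraic. Its monodromy group is $N$ by the remark.

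(2) Apply Theorem~\ref{ThmLogAx} to $\tilde Y_S$. We get a weakly special $\tilde F_S\supset p(\tilde Y)$ whose monodromy group $N$ is that of $\tilde Y$. The irreducible variety $\tilde Y^{\Zar}$ is $N$-stable. Since $p^{-1}(Ny)$ is locally closed and contains $\tilde Y$, the set
\[
\tilde Y^{\Zar}\cap p^{-1}(Ny)=N\times^{N_y}C,\qquad\text{where }C:=\tilde Y^{\Zar}\cap X_y,
\]
is a dense open subset of $\tilde Y^{\Zar}$. By (W3) the group $N_y$ preserves each component of $C$, so $C$ is irreducible. Therefore $\tilde Y\subset\tilde F(C)\subset\tilde Y^{\Zar}$. If $Y$ is bi-algebraic, then $\tilde Y=\tilde F(C)$ for dimension reasons. This proves the last assertion of the proposition.

It remains to prove that $F$ is smallest. Let $F_1\supset Y$ be bi-algebraic, and choose a component $\tilde F_1\supset\tilde Y$ of $u^{-1}(F_1)$. By what we have just shown and by (1), $\tilde F_1$ is open and closed in $\tilde F_1^{\Zar}\cap X^+$. The connected set $\tilde F(C)$ lies in this intersection and meets $\tilde F_1$. So $\tilde F(C)\subset\tilde F_1$.
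\end{proof}

\subsection{The Zariski closure of the graph}\label{SubGraph}
The next lemma does not involve Shimura varieties. Let $u\colon\tilde M\to M$ be as in \S\ref{SubTorsor} and let $X$ be any $P_\C$-variety. A \textbf{developing map} is a $\Gamma$-equivariant holomorphic map $\dev\colon\tilde M\to X$ such that
\[
r\colon\Omega\to X,\qquad[x,g]\mapsto g\dev(x)
\]
is algebraic. For an automorphic bundle, the inclusion $X^+\subset X$ is a developing map by \eqref{EqEval}.

Put $\rho=(r,\pi)\colon\Omega\to X\times M$, so that $\rho\circ\sigma=(\dev,u)$. Let $Y$, $\tilde Y$ and $N$ be as in \S\ref{SubTorsor}. The variety $\check F:=\dev(\tilde Y)^{\Zar}$ is irreducible and $N$-stable. Put
\[
t=\trdeg_\C\C(\check F)^N,\qquad d=\dim\check F-t .
\]

\begin{lemma}\label{LemGraph}
There are smooth dense open subsets $\check F'\subset\check F$ and $Y'\subset Y$, a variety $T$ of dimension $t$, and dominant morphisms $q\colon\check F'\to T$ and $f\colon Y'\to T$, with the following properties.
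\begin{enumerate}
\item The variety $\Xi:=\check F'\times_TY'$ is smooth and irreducible, of dimension $\dim Y+d$.
\item The map $\rho$ sends $\Omega_Y|_{Y'}$ onto $\Xi$, and all its fibers there have dimension $\dim N-d$.
\item The image of $\tilde Y':=\tilde Y\cap u^{-1}(Y')$ under $(\dev,u)$ is a Zariski dense subset of $\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ros}, some dense $N$-stable open subset $\check F'$ of $\check F$ has a geometric quotient $q\colon\check F'\to T$. The fibers of $q$ are the $N$-orbits, and $\C(T)=\C(\check F)^N$. After shrinking, $\check F'$, $T$ and $q$ are smooth. Then all orbits in $\check F'$ have dimension $d$.

The map $r\colon\Omega_Y\to\check F$ is dominant and $N$-equivariant. So the preimage of $\check F'$ is $\Omega_Y|_{Y'}$ for a dense open $Y'\subset Y^{\sm}$. The invariant map $q\circ r$ descends to a dominant morphism $f\colon Y'\to T$.

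The fiber of $\Omega_Y$ over $m\in Y'$ is a principal homogeneous space under $N$. The map $r$ sends it onto the orbit $q^{-1}(f(m))$. This proves (2), and shows that $\Xi$ is irreducible. The rest of (1) holds because $q$ is smooth of relative dimension $d$. Finally (3) follows from (2) and Theorem~\ref{ThmBT}(1).
\end{proof}

\begin{cor}\label{CorT}
Let $\tilde F=\tilde F(C)$ be a bi-algebraic subset for an automorphic bundle. Then
\[
t(F)=\trdeg_\C\C(\tilde F^{\Zar})^N=\trdeg_\C\C(C)^{N_y},
\]
and the Zariski closure of the graph of $u|_{\tilde F}$ has dimension $2\dim F-t(F)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{LemGraph} to $Y=F$. By (3), restriction to the graph embeds $\C(\Xi)$ into the field of meromorphic functions on $\tilde F$. By (1), its subfields $\C(\check F)$ and $\C(F)$ are algebraically independent over $\C(T)$. So an element of $\C(F)$ is algebraic over $\C(\check F)$ if and only if it is algebraic over $\C(T)$. Hence $t(F)=t$, and $\dim\Xi=2\dim F-t$. The second formula for $t(F)$ holds because $N\times^{N_y}C$ is open in $\check F$.
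\end{proof}

\subsection{The case of $S^\natural$ and the weakly special part}\label{SubWs}
Take $X=\cX^{\natural,\vee}$, and identify $X_y$ with $\Fil^0_yV_\C$ by \eqref{EqFiber}. Since $N$ is normal in $Q$, the algebra $\fn=\lie N_\C$ inherits the bigrading \eqref{EqBigr}. So
\[
\lie N_y=\fn^{0,-1}\oplus\fn^{0,0}\oplus\fn^{1,-1}.
\]
We read off the action on $X_y$. The algebra $\fp^{0,-1}$ is abelian, so the first summand acts by the translations in $\Fil^0_yV_{N,\C}$. The other two fix $y^\natural$ and act linearly, through the bracket. The second is identified with the complexified Lie algebra of the connected group $K$. The third acts trivially, as $\fp^{1,-2}=0$.

By (W3), the irreducible $N_y$-stable subvarieties $C\subset X_y$ are therefore exactly the preimages of the irreducible $K$-stable subvarieties $\Lambda\subset\Fil^0_y(V/V_N)_\C$.

The choice $\Lambda=\{0\}$ gives the weakly special subset $\tilde F^{\ws}=N(\R)^+(W\cap N)(\C)y^\natural$. It is the \textbf{weakly special part} of every bi-algebraic $\tilde F$ over $\tilde F_S$. Its image $F^{\ws}$ satisfies
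\begin{equation}\label{EqDimWs}
\dim F^{\ws}=\dim F_S+\tfrac12\dim V_N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmClass}]
The bijection follows from Propositions~\ref{PropCompare} and~\ref{PropClass} and the description of the sets $C$ above. We have $\dim F=\dim F_S+\dim C$ and $\dim C=\frac12\dim V_N+\dim\Lambda$. This gives the formula for $\dim F$. We also have $\C(C)^{N_y}=\C(\Lambda)^K$, so Corollary~\ref{CorT} gives the formula for $t(F)$.
\end{proof}

Since $t(F)\le\dim\Lambda$, we get
\begin{equation}\label{EqWsBound}
\dim F-t(F)\ge\dim F^{\ws}.
\end{equation}

Next we recall the projection to the weakly special part. Choose a $Q$-stable complement $V^{\mathrm s}$ of $V_N$ in $V$. The projection of $\Fil^0_yV_\C$ onto $\Fil^0_yV_{N,\C}$ along $\Fil^0_yV^{\mathrm s}_\C$ commutes with $N_y$. So it extends to an $N$-equivariant algebraic endomorphism $pr^{\ws}$ of $p^{-1}(Ny)$ with $p\circ pr^{\ws}=p$. This maps $\tilde F$ onto $\tilde F^{\ws}$. By descent along $\Omega_0\to M_0$, it induces an algebraic endomorphism $[pr]^{\ws}$ of $M_0$. We put
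\[
\mathbf{pr}^{\ws}=(pr^{\ws},[pr]^{\ws}).
\]
These are the projections of \cite[\S5.3]{Gao19}, for the splitting used in the proof of \cite[Lemma~6.1]{Gao19}. When $F_S$ is not normal, the second coordinate is to be read in $M_0$. This changes no dimension, since $M_0\to S^\natural$ is finite.

\subsection{A bi-algebraic subvariety which is not quasi-linear}
Let $E^{(0)}\subset\Fil^0_y(V/V_N)_\C$ be the subspace of vectors fixed by $G_N$. It is the fiber of the trivial subbundle $\mathbf V^{(0)}$ of \cite[\S1.6, \S5.2]{Gao19}. If $F$ is quasi-linear in the sense of \cite[Definition~1.7]{Gao19}, then
\begin{equation}\label{EqQL}
\Lambda=L+\Lambda',\qquad L\subset E^{(0)},\quad\Lambda'\cap E^{(0)}\subset\{0\},
\end{equation}
for irreducible subvarieties $L$ and $\Lambda'$. The last paragraph of the proof of \cite[Theorem~5.7]{Gao19} takes a decomposition of this kind for granted. It does not always exist.

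\begin{eg}\label{EgNotQL}
Let $\cE\to B$ be the universal elliptic curve over a modular curve of neat level, and let $\omega$ be the vector part of $\cE^\natural$. Let $E$ be a CM elliptic curve. Put
\[
S^\natural=(\cE^\natural\times_B\cE^\natural)\times E^\natural .
\]
The preimage in $S^\natural$ of the zero section of $S$ is the total space of $\omega\oplus\omega\oplus\cO_B$. In it consider the threefold
\[
F=\{(a,b,c):b=ca\}.
\]
In suitable coordinates on $\cX^{\natural+}=\mathcal H^+\times\C^2\times\C^2\times\C^2$, it is the image of
\[
\tilde F=\{(\tau,\ a(\tau,1),\ ca(\tau,1),\ c(\tau_0,1)):\tau\in\mathcal H^+,\ a,c\in\C\},
\]
where $\mathcal H^+$ is the upper half plane and $\tau_0$ is a period of $E$. So $F$ is visibly bi-algebraic.

Here $N=\mathrm{SL}_2$ and $V_N=0$. We have $\Lambda=\{b=ca\}\subset\C^3$, and $E^{(0)}$ is the $c$-axis. Suppose that \eqref{EqQL} holds. If $L$ is a point, then $\Lambda\cap E^{(0)}$ has at most one element, whereas $E^{(0)}\subset\Lambda$. If $L=E^{(0)}$, then $\Lambda$ is stable under translation by $E^{(0)}$, whereas it contains $(1,0,0)$ and not $(1,0,1)$. So $F$ is not quasi-linear.

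For $\tilde Z=\tilde F$, the left side of Corollary~\ref{CorConj}(1) equals $3$. Every quasi-linear subvariety containing $Z=F$ has dimension at least $4$. So the quasi-linear reading of the conjecture fails. Note also that $t(F)=1$ and $\dim F^{\ws}=1$, so \eqref{EqWsBound} can be strict.
\end{eg}

\section{The Ax-Schanuel theorem}\label{SecAS}

\subsection{The inequality for developing maps}
We first prove a statement valid for any admissible variation of mixed Hodge structures and any developing map $\dev\colon\tilde M\to X$.

\begin{thm}\label{ThmGen}
Let $\tilde Z\subset\tilde M$ be an irreducible analytic subset. Put
\[
A=\dev(\tilde Z)^{\Zar},\qquad Y=u(\tilde Z)^{\Zar},\qquad\sB=\bigl((\dev,u)(\tilde Z)\bigr)^{\Zar}.
\]
Let $\tilde Y$ be the irreducible component of $u^{-1}(Y)$ containing $\tilde Z$, and define $\check F$ and $t$ as in \S\ref{SubGraph}. Then
\[
\dim A+\dim Y-t\ \ge\ \dim\sB\ \ge\ \dim\tilde Z+\dim\check F-t .
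\]
The second inequality is an equality if $\tilde Z$ is an irreducible component of $(\dev,u)^{-1}(\sB)$. Both are equalities if $\tilde Z$ is an irreducible component of $\dev^{-1}(A)\cap u^{-1}(Y)$.
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{LemGraph}. Since $u(\tilde Z)$ is Zariski dense in $Y$, the set $\tilde Z'=\tilde Z\cap\tilde Y'$ is the complement of a proper analytic subset of $\tilde Z$. So it is irreducible, and it gives the same Zariski closures $A$, $Y$ and $\sB$. By Lemma~\ref{LemGraph}(3), the sets $\sB'=\sB\cap\Xi$ and $A'=A\cap\check F'$ are dense and open in $\sB$ and $A$.

\smallskip
\noindent\textbf{Step I.} \emph{The lower bound.} The set $\sigma(\tilde Z')$ lies in the preimage of $\sB'$ in $\Omega_Y|_{Y'}$. By Lemma~\ref{LemGraph}(2), this preimage has dimension $\dim\sB+\dim N-d$. Theorem~\ref{ThmBT}(2) gives
\[
\dim\sB+\dim N-d\ge\dim\tilde Z+\dim N .
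\]
This is the second inequality, as $d=\dim\check F-t$.

\smallskip
\noindent\textbf{Step II.} \emph{The upper bound.} We have $q\circ\dev=f\circ u$ on $\tilde Z'$. The map $f$ is dominant and $u(\tilde Z')$ is Zariski dense in $Y'$, so $q\colon A'\to T$ is dominant. Its fibers therefore have dimension $\dim A-t$ over a dense open subset $T'$ of $T$.

The irreducible variety $\sB'$ dominates $Y'$. Its fiber over a point $m$ of the dense open set $f^{-1}(T')$ is contained in $A'\cap q^{-1}(f(m))$. Hence $\dim\sB\le\dim Y+\dim A-t$.

\smallskip
\noindent\textbf{Step III.} \emph{The cases of equality.} Under a holomorphic map of manifolds, the preimage of an analytic set of pure codimension $c$ has all its components of codimension at most $c$.

In the first case, apply this to $(\dev,u)\colon\tilde Y'\to\Xi$ and $\sB'$. We get
\[
\dim\tilde Z\ge\dim Y-(\dim Y+d-\dim\sB)=\dim\sB-d,
\]
which is the reverse of Step~I. In the second case, apply it to $\dev\colon\tilde Y'\to\check F'$ and $A'$. We get $\dim\tilde Z\ge\dim Y+\dim A-\dim\check F$. So the two outer terms in the theorem are equal.
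\end{proof}

\subsection{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{ThmAS}]
Let $M$ be any automorphic bundle. By Proposition~\ref{PropCompare} this covers $S^\natural$. Apply Theorem~\ref{ThmGen} to the inclusion $X^+\subset X$, so that $Y=Z^{\Zar}$. By Proposition~\ref{PropClass}(2) there is a smallest bi-algebraic subvariety $F$ containing $Y$, and $\tilde F$ has the same Zariski closure and monodromy group as $\tilde Y$. Hence $\dim\check F=\dim F$, and $t=t(F)$ by Corollary~\ref{CorT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorConj}]
Part (1) follows by comparing the outer terms of \eqref{EqMain}.

For (2), choose a small connected open subset $O$ of the smooth locus of $\tilde Z$ on which $pr^{\ws}$ has maximal rank. Then $\tilde Z_1=pr^{\ws}(O)$ is a connected complex submanifold, of dimension $\dim\mathbf{pr}^{\ws}(\sZ)$. Its graph $\sZ_1$ lies in the constructible set $\mathbf{pr}^{\ws}(\sB)$.

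Let $F_1$ be the smallest bi-algebraic subvariety containing $u(\tilde Z_1)$. Since $p(\tilde Z_1)=p(O)$, the images of $\tilde Z_1$ and $\tilde Z$ in $S$ have the same Zariski closure. So $[p](F_1)=[p](F)$ by Proposition~\ref{PropClass}(2), and $\dim F_1^{\ws}=\dim F^{\ws}$ by \eqref{EqDimWs}. Now apply Theorem~\ref{ThmAS} to $\tilde Z_1$, and \eqref{EqWsBound} to $F_1$:
\[
\dim\mathbf{pr}^{\ws}(\sB)\ge\dim\sZ_1^{\Zar}\ge\dim\tilde Z_1+\dim F_1-t(F_1)\ge\dim\mathbf{pr}^{\ws}(\sZ)+\dim F^{\ws}.\qedhere
\]
\end{proof}

The proof of (2) uses only that the two projections are algebraic, are compatible with $u$, and commute with $p$. So it applies to any choice of splitting.

\section{Uniformity and finiteness}\label{SecUnif}

We prove Theorem~\ref{ThmUnif} for any automorphic bundle $u\colon X^+\to M$. Let $\Delta$ be the graph of $u$.

By a \textbf{family} of subvarieties of a variety $A$ we mean a Zariski closed subset of $A\times I$, with $I$ of finite type, whose fibers over $I$ are irreducible. We use three standard facts.
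\begin{itemize}
\item A set of irreducible subvarieties has bounded degree if and only if it is contained in finitely many families.
\item The irreducible components of the closures of the fibers of a constructible subset of $A\times I$ have bounded degree.
\item Since $\C$ is uncountable, a cover of a constructible set by countably many constructible sets has a finite subcover.
\end{itemize}

\subsection{Intersections with leaves}
For $\theta\in\Omega$ let $L_\theta$ be the germ of the leaf through $\theta$. For a subvariety $\sC$ of $X\times M$ put
\[
m(\theta,\sC)=\dim_\theta\bigl(L_\theta\cap\rho^{-1}(\sC)\bigr).
\]
Let $P$ act on $X\times M$ through the first factor. If $\theta=[x,g]$, then $m(\theta,\sC)$ is the local dimension of $\Delta\cap g^{-1}\sC$ at $(x,u(x))$. The next lemma is well known, and we include the short proof.

\begin{lemma}\label{LemClosed}
Let $\sC\subset X\times M\times I$ be Zariski closed and let $k\ge0$. Then the set of $(\theta,s)$ with $m(\theta,\sC_s)\ge k$ is Zariski closed in $\Omega\times I$.
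\end{lemma}

\begin{proof}
The question is local for the Zariski topology. \'Etale coordinates on $M$ give coordinates on the leaves, and their coordinate vector fields lift to algebraic horizontal vector fields on $\Omega$. So the Taylor coefficients along $L_\theta$ of the equations of $\rho^{-1}(\sC_s)$ are regular functions of $(\theta,s)$.

Let $R$ be the quotient of $\cO_{L_\theta,\theta}$ by these equations, and let $\mathfrak m$ be the image of the maximal ideal. Then $\dim R\ge k$ if and only if
\[
\dim_\C R/\mathfrak m^{n+1}\ge\binom{n+k}{k}\qquad\text{for all }n\ge0 .
\]
One direction is Noether normalization for the associated graded ring, and the other is the Hilbert-Samuel theorem. For each $n$, this inequality is an upper bound for the rank of a matrix of Taylor coefficients. That is a Zariski closed condition.
\end{proof}

\begin{lemma}\label{LemCountable}
Fix integers $e$ and $d$. The bi-algebraic subvarieties $F$ with $\dim F=e$ and $\dim F-t(F)\le d$ are exactly the members of countably many families.
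\end{lemma}

\begin{proof}
Let $F\subset M$ be irreducible of dimension $e$. We claim that $F$ is of the stated kind if and only if there are an irreducible subvariety $\sC\subset X\times F$ and a point $\theta\in\Omega$ with
\[
\dim pr_1(\sC)\le e,\qquad\dim\sC\le e+d,\qquad m(\theta,\sC)\ge e .
\]
If $F$ is of the stated kind, take for $\sC$ the Zariski closure of the graph of $u|_{\tilde F}$, and use Corollary~\ref{CorT}. Conversely, let $\sC$ and $\theta=[x,g]$ be given. Then $g^{-1}\sC$ contains the graph of $u$ over a non-empty open subset of some component $\tilde F$ of $u^{-1}(F)$. Hence it contains the graph over all of $\tilde F$. The first condition now shows that $F$ is bi-algebraic. The second shows that $\dim F-t(F)\le d$, again by Corollary~\ref{CorT}.

When $F$ and $\sC$ run through two given families, the criterion defines a constructible set of parameters for $F$, by Lemma~\ref{LemClosed}. Countably many pairs of families contain all pairs $(F,\sC)$. It remains to split each of the resulting constructible sets into locally closed pieces.
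\end{proof}

\subsection{Uniform Ax-Schanuel}

\begin{proof}[Proof of Theorem~\ref{ThmUnif}(1)]
We show a little more: $F$ can be taken in finitely many families, depending only on $D$, all of whose members are bi-algebraic.

We may assume that $\sB$ belongs to a fixed family $(\sB_s)_{s\in I}$ on which
\[
b=\dim\sB_s\qquad\text{and}\qquad c=\dim pr_1(\sB_s)+\dim pr_2(\sB_s)
\]
are constant. Enlarging $\sZ$ only strengthens the conclusion. So we may assume that $\sZ$ is an irreducible component of $\sB\cap\Delta$, and we may fix its dimension $k$.

Call a bi-algebraic subvariety $F$ \emph{good} if $\dim F-t(F)\le b-k$ and $\dim F\le c-k$. By Lemma~\ref{LemCountable}, the good subvarieties are the members of countably many families $\mathcal F_1,\mathcal F_2,\dots$. Define subsets of $\Omega\times I$ by
\begin{align*}
\Theta&=\{(\theta,s):m(\theta,\sB_s)\ge k\},\\
\Theta_i&=\{(\theta,s):m\bigl(\theta,\sB_s\cap(X\times F)\bigr)\ge k\text{ for some member }F\text{ of }\mathcal F_i\}.
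\end{align*}
They are constructible by Lemma~\ref{LemClosed}.

Let $([x,g],s)\in\Theta$. Then $\Delta\cap g^{-1}\sB_s$ contains an irreducible analytic set through $(x,u(x))$ of dimension at least $k$. The variety $g^{-1}\sB_s$ has the same $b$ and $c$ as $\sB_s$. So by Theorem~\ref{ThmAS}, the smallest bi-algebraic subvariety containing the second projection of this analytic set is good. Thus $\Theta=\bigcup_i\Theta_i$, and hence $\Theta=\Theta_1\cup\dots\cup\Theta_l$ for some $l$.

Now let $\sZ$ be a component of $\sB_s\cap\Delta$ of dimension $k$. Choose a point $(x,u(x))$ of $\sZ$ lying on no other component. Then $(\sigma(x),s)\in\Theta_i$ for some $i\le l$. So there is a member $F$ of $\mathcal F_i$ such that $\sZ\cap(X\times F)$ has dimension $k$. As $\sZ$ is irreducible, $pr_2(\sZ)\subset F$. The two inequalities hold because $F$ is good.
\end{proof}

\subsection{Maximal bi-algebraic subvarieties}

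\begin{proof}[Proof of Theorem~\ref{ThmUnif}(2)]
In the notation of \S\ref{SubClassGen}, call a set of the form $\tilde O=\tilde F((N_y\xi)^{\Zar})$, with $\xi\in X_y$, an \emph{orbit piece}. It is bi-algebraic, with Zariski closure $(N\xi)^{\Zar}$. Every $\tilde F(C)$ is the union of the orbit pieces with $\xi\in C$.

\smallskip
\noindent\textbf{Step I.} \emph{The varieties $(N\xi)^{\Zar}$ have bounded degree, independently of $N$ and $\xi$.}

The group $N_\C$ is connected and its radical is unipotent. So it is generated by one-parameter unipotent subgroups. A product of at most $\dim N$ of them is dense, and a product of twice as many is the whole group. Thus
\[
N\xi=\exp(\C\nu_1)\cdots\exp(\C\nu_l)\,\xi,\qquad l=2\dim P,
\]
for some nilpotent $\nu_i\in\lie P_\C$. These sets are fibers of one constructible set, with parameters $(\nu_1,\dots,\nu_l,\xi)$.

\smallskip
\noindent\textbf{Step II.} \emph{There is a finite set $\Sigma$ of families of bi-algebraic subvarieties, depending only on $D$, with the following property. If $\tilde O$ is an orbit piece with $u(\tilde O)\subset Y$, then $u(\tilde O)\subset F_1\subset Y$ for some member $F_1$ of a family in $\Sigma$.}

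Apply the proof of part (1) to the graph of $u|_{\tilde O}$ and to $\sB=\tilde O^{\Zar}\times Y$, which has bounded degree by Step~I. We get a bi-algebraic $F_1\supset u(\tilde O)$ in one of finitely many families. Since $\dim\tilde O^{\Zar}=\dim\tilde O$, it satisfies $\dim F_1\le\dim Y$.

If $Y\subset F_1$, then $F_1=Y$ and we are done. Otherwise replace $Y$ by a component of $Y\cap F_1$ containing $u(\tilde O)$. This component has smaller dimension and bounded degree, so we conclude by induction on $\dim Y$.

\smallskip
For a weakly special subvariety $H$ of $S$, let $R(H)$ be the Zariski closure of the union of all members $F_1$ of the families in $\Sigma$ with $F_1\subset Y$ and $[p](F_1)=H$.

\smallskip
\noindent\textbf{Step III.} \emph{The irreducible components of $R(H)$ are bi-algebraic, and their degree is bounded in terms of $D$.}

If $R(H)$ is non-empty, then $H=[p](F_2)$ for a member $F_2$ of a family in $\Sigma$. The union which defines $R(H)$ is a fiber of a constructible set, with parameters $Y$ and $F_2$. This bounds the degrees.

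Fix a weakly special subset $\tilde H$ over $H$, with monodromy group $N'$, and a point $y'\in\tilde H$. Put
\[
C'=\{\xi\in X_{y'}:u(n\xi)\in R(H)\text{ for all }n\in N'(\C)\text{ with }ny'\in\tilde H\}.
\]
This set is Zariski closed, because $u$ is algebraic on each fiber of $p$. It is stable under $N'_{y'}$, and by (W3) so are its irreducible components $C'_j$. By Proposition~\ref{PropClass}(1), the sets $u(\tilde F(C'_j))$ are bi-algebraic subvarieties of $R(H)$.

Conversely, each $F_1$ in the definition of $R(H)$ is of the form $u(\tilde F(C_1))$ with $\tilde F(C_1)$ over $\tilde H$. Then $C_1\subset C'$, so $C_1\subset C'_j$ for some $j$. Hence $R(H)=\bigcup_ju(\tilde F(C'_j))$.

\smallskip
\noindent\textbf{Conclusion.} Let $F$ be a maximal bi-algebraic subvariety of $Y$. It is a union of images of orbit pieces, each of which projects onto $[p](F)$. By Step~II, $F$ is covered by the sets $R(H)$ with $H\supset[p](F)$. There are only countably many such $H$, since a weakly special subset through a given point is determined by a $\Q$-subgroup of $P$. So $F\subset R(H)\subset Y$ for one $H$. By Step~III and maximality, $F$ is a component of $R(H)$, and its degree is bounded.
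\end{proof}

\section{Special and optimal subvarieties}\label{SecZP}

The Zilber-Pink conjecture of \cite[Conjecture~9.8]{Gao19} concerns an irreducible $Y\subset S^\natural$ lying in no proper special subvariety. It predicts that the union of the special subvarieties of dimension less than $\operatorname{codim}Y$ meets $Y$ in a set which is not Zariski dense.

\begin{prop}
Let $E$ be a CM elliptic curve. Then this conjecture fails for a curve in $S^\natural=(E^\natural)^2$.
\end{prop}

\begin{proof}
Here $\cX^{\natural+}=V_\C$ with $V=H_1(E,\Q)^2$. The special subvarieties are the sets $u(v+V'_\C)$, where $v\in V$ and $V'$ is a Hodge substructure of $V$. The map $u$ identifies $\Fil^0V_\C$ with the vector subgroup $\G_a^2$ of $S^\natural$. Let $e$ be a basis of $\Fil^0H_1(E,\C)$, and put
\[
\tilde Y=\{(e,ce):c\in\C\},\qquad Y=u(\tilde Y).
\]
Then $Y$ is a curve, of codimension $3$.

Suppose that $Y$ lies in a special subvariety. Then $\tilde Y\subset v+V'_\C$ for some $v$ and $V'$ as above. The image of $v$ in $V/V'$ is rational and lies in $\Fil^0$. It is therefore zero, because the weight is $-1$. So $V'_\C$ contains the span $\Fil^0V_\C$ of $\tilde Y$, and also its complex conjugate. Hence $V'=V$.

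For $n\in\Z$, the graph of multiplication by $n$ on $E^\natural$ is special of dimension $2$. It contains the point $u(e,ne)$. These points are Zariski dense in $Y$.
\end{proof}

Finally we show that Theorem~\ref{ThmUnif}(2) does not extend to optimal subvarieties. For an irreducible subvariety $A$, let $F$ be the smallest bi-algebraic subvariety containing it, and call $\dim F-\dim A$ the \emph{defect} of $A$. Call $A\subset Y$ \emph{optimal} if every strictly larger irreducible subvariety of $Y$ has strictly larger defect. For mixed Shimura varieties, the optimal subvarieties of $Y$ lie in finitely many families; see \cite{Gao20} for Kuga type and \cite{BU} in general. Theorem~\ref{ThmUnif}(2) gives this for $S^\natural$ in defect $0$. It fails in defect $1$.

\begin{eg}
Let $S^\natural=\G_m^2\times(E^\natural)^2$. Let $Y\subset\G_m^2\times\G_a^2\subset S^\natural$ be the graph of the open immersion $\G_m^2\to\G_a^2$. For an irreducible $A\subset Y$, let $H$ be the smallest translate of a subtorus containing the first projection of $A$, and let $A'$ be the closure of the second projection. By Theorem~\ref{ThmClass}, the smallest bi-algebraic subvariety containing $A$ is $H\times A'$. So the defect of $A$ is $\dim H$.

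The surface $Y$ has defect $2$, and the curves $\{z_2=z_1^n\}\subset Y$ have defect $1$. All these curves are optimal, and their degrees are unbounded.
\end{eg}

\end{document}
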